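\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\closedSpan}{\overline{\operatorname{span}}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Skeletons and SPRI: a short proof]{A short proof of the characterizations of weakly $\K$-analytic and Va\v{s}\'ak spaces by projectional skeletons and separable PRI}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
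Correa, C\'uth and Somaglia characterized weakly $\K$-analytic spaces and Va\v{s}\'ak spaces by shrinking projectional skeletons and by shrinking separable projectional resolutions of the identity (SPRI). We give a short proof of both theorems. The SPRI is obtained in one step, by listing projections of the skeleton according to the Cantor normal form and taking the suprema of initial segments. This removes from the proof the suitable models, Toru\'nczyk's theorem and the gluing of resolutions by induction on density. Their theorem on common subskeletons is no longer needed, and we give it a separate elementary proof.
\end{abstract}

\maketitle

\section{Introduction}

Much of the theory of nonseparable Banach spaces rests on cutting a space into smaller pieces by projections. D.~Amir and J.~Lindenstrauss \cite{AL} constructed a projectional resolution of the identity (PRI) in every weakly compactly generated (WCG) space. L.~Va\v{s}\'ak \cite{Va} extended this to the class now named after him, which contains the weakly $\K$-analytic spaces of M.~Talagrand \cite{Ta}. Later W.~Kubi\'s \cite{Ku} replaced long chains of projections by directed systems of projections with separable ranges, called projectional skeletons.

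M.~Fabian and V.~Montesinos \cite{FM} described WCG spaces and their subspaces by a shrinking property of skeletons, and asked for similar descriptions of weakly $\K$-analytic and Va\v{s}\'ak spaces. C.~Correa, M.~C\'uth and J.~Somaglia \cite{CCS} answered with the two theorems below. Our aim is to prove them more simply.

Call a set $A\subset B_X$ \emph{admissible} if it is linearly dense in $X$ and countably supports $X^*$, that is, each $x^*\in X^*$ is nonzero at only countably many points of $A$. An \emph{admissible scheme} is a family $\{A_t\colon t\in\omega^{<\omega}\}$ of non-empty subsets of an admissible set $A$ such that
\[
A_\emptyset=A=\bigcup_{\sigma\in\omega^\omega}\bigcap_{i\ge1}A_{\sigma|i}.
\]
The remaining terms are defined in Section~\ref{sec:prelim}.

\begin{thmx}[\cite{CCS}]\label{thm:A}
For a Banach space $X$ of density $\kappa$, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
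\item $X$ is weakly $\K$-analytic.
\item There are an admissible scheme $\{A_t\}$ and a projectional skeleton $\mathfrak s$ on $X$ such that, given $\varepsilon>0$, $x^*\in X^*$ and $\sigma\in\omega^\omega$, the skeleton is $(A_{\sigma|i},\varepsilon)$-shrinking in $x^*$ for some $i\in\omega$.
\item There are an admissible scheme $\{A_t\}$ and a SPRI $(Q_\alpha)_{\alpha\le\kappa}$ in $X$ such that $Q_\alpha a\in\{0,a\}$ for all $a\in A_\emptyset$ and $\alpha\le\kappa$ and, given $\varepsilon>0$, $x^*\in X^*$ and $\sigma\in\omega^\omega$, the SPRI is $(A_{\sigma|i},\varepsilon)$-shrinking in $x^*$ for some $i\in\omega$.
\end{enumerate}
\end{thmx}

\begin{thmx}[\cite{CCS}]\label{thm:B}
For a Banach space $X$ of density $\kappa$, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $X$ is Va\v{s}\'ak.
\item There are non-empty sets $A_n$, $n\in\omega$, with admissible union $A$, and a projectional skeleton $\mathfrak s$ on $X$ such that, given $\varepsilon>0$ and $x^*\in X^*$, the set $A$ is covered by those $A_n$ for which $\mathfrak s$ is $(A_n,\varepsilon)$-shrinking in $x^*$.
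\item There are non-empty sets $A_n$, $n\in\omega$, with admissible union $A$, and a SPRI $(Q_\alpha)_{\alpha\le\kappa}$ in $X$ such that $Q_\alpha a\in\{0,a\}$ for all $a\in A$ and $\alpha\le\kappa$ and, given $\varepsilon>0$ and $x^*\in X^*$, the set $A$ is covered by those $A_n$ for which the SPRI is $(A_n,\varepsilon)$-shrinking in $x^*$.
\end{enumerate}
\end{thmx}

The difficult implication is (ii)$\Rightarrow$(iii). The proof in \cite{CCS}, the only earlier one we know, has three stages. Suitable models and Toru\'nczyk's topological classification of Banach spaces first give a subskeleton whose projections map each $a\in A$ to $0$ or $a$. A chain of models then gives a long sequence of projections whose successive differences carry skeletons of their own. Finally, resolutions of these differences are glued together by induction on the density, and shrinkingness is followed through the gluing.

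We replace the first stage by a closing-off argument of a few lines, and the other two by the formula
\[
Q_\beta=\bigvee_{\alpha<\beta}P_{u(e(\alpha))}.
\]
Here $u$ is a monotone map from the finite subsets of $\kappa$ to the index set of the skeleton, and $e(\alpha)$ is the set of exponents in the Cantor normal form of $\alpha$. Just below any limit ordinal, the indices $u(e(\alpha))$ form directed sets (Lemma~\ref{l:enum}). This one fact shows that the suprema exist, that they form a SPRI, and that they inherit shrinkingness (Proposition~\ref{p:transfer}).

The idea of listing small pieces of a large structure so that each initial segment splits into finitely many directed parts goes back to R.~O.~Davies \cite{Da}; see the survey \cite{SS}. D.~Milovich (\cite[Lemma~3.17]{Mi1}, \cite[Lemma~2.4]{Mi2}) obtained such splittings, for sequences of elementary submodels, from a normal form of ordinals. Lemma~\ref{l:enum} is a variant of this idea without models. From \cite{CCS} we keep the use of projections with $Pa\in\{0,a\}$, the way a failure of shrinkingness is traced back to the skeleton, and the selection of one vector from each block of a SPRI.

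For the other two implications, \cite{CCS} quotes the characterizations of M.~Fabian, G.~Godefroy, V.~Montesinos and V.~Zizler \cite{FGMZ}. We use their finiteness conditions but prove what we need about them. The only results on nonseparable spaces that we quote are the two classical facts in Theorem~\ref{t:classical}, and neither enters (ii)$\Rightarrow$(iii).

The first stage of the original proof also yields the following theorem. We do not use it, but it too has an elementary proof.

\begin{thmx}[\cite{CCS}]\label{thm:C}
If projectional skeletons $\mathfrak s_n$, $n\in\omega$, on a Banach space all induce the same set, then some simple projectional skeleton is isomorphic to a subskeleton of each of them.
\end{thmx}

Section~\ref{sec:prelim} fixes the definitions and Section~\ref{sec:diag} treats projections with $Pa\in\{0,a\}$. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Section~\ref{sec:main}, and Theorem~\ref{thm:C} in Section~\ref{sec:remarks}.

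\section{Notation and Preliminaries}\label{sec:prelim}

Throughout, $X$ is a Banach space of density $\kappa$, operators are bounded and linear, and increasing sequences need not be strictly increasing.

\begin{defin}
Let $\Gamma$ be an up-directed partially ordered set in which every increasing sequence has a supremum. A family of projections $(P_s)_{s\in\Gamma}$ on $X$ is a \emph{projectional skeleton} if the ranges $P_s[X]$ are separable and cover $X$, if $P_sP_t=P_tP_s=P_s$ for $s\le t$, and if $P_s[X]=\overline{\bigcup_nP_{s_n}[X]}$ whenever $s$ is the supremum of an increasing sequence $(s_n)$.
\end{defin}

\begin{defin}
A family of projections $(Q_\alpha)_{\alpha\le\kappa}$ on $X$ is a \emph{SPRI} if $Q_0=0$, $Q_\kappa=\Id$, $Q_\alpha Q_\beta=Q_\beta Q_\alpha=Q_\alpha$ for $\alpha\le\beta$, each $Q_{\alpha+1}-Q_\alpha$ has separable range, and
\begin{equation}\label{eq:spri}
x\in\closedSpan\{(Q_{\alpha+1}-Q_\alpha)x\colon\alpha<\kappa\},\qquad x\in X.
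\end{equation}
We use this definition for separable $X$ as well.
\end{defin}

\begin{defin}
For a bounded set $B\subset X$ let $\rho_B(x^*,y^*):=\sup_{x\in B}|x^*(x)-y^*(x)|$, where $\sup\emptyset=0$. Let $\varepsilon\ge0$. A skeleton or a SPRI $(P_s)$ is \emph{$(B,\varepsilon)$-shrinking in $x^*\in X^*$} if
\[
\limsup_n\rho_B(P_{s_n}^*x^*,P_s^*x^*)\le\varepsilon\|x^*\|
\]
whenever $s$ is the supremum of an increasing sequence of indices $(s_n)$.
\end{defin}

For $B\subset X$, $x^*\in X^*$ and $c\ge0$ we write
\[
B[x^*,c]:=\{x\in B\colon|x^*(x)|>c\}.
\]

A set $L\subset X^{**}$ is \emph{$\K$-analytic} if $L=\bigcup_{\sigma\in\omega^\omega}\bigcap_{i\ge1}K_{\sigma|i}$ for some weak$^*$ compact sets $K_t\subset X^{**}$. It is \emph{countably determined} if there are countably many weak$^*$ compact sets such that, whenever $x\in L$ and $y\in X^{**}\setminus L$, one of them contains $x$ and misses $y$. The first property clearly implies the second. The space $X$ is \emph{weakly $\K$-analytic}, respectively \emph{Va\v{s}\'ak}, if it is a $\K$-analytic, respectively countably determined, subset of $X^{**}$.

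\begin{thm}[Va\v{s}\'ak, Talagrand]\label{t:classical}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Every Va\v{s}\'ak space $X$ has a Markushevich basis, that is, a biorthogonal system $(x_j,x_j^*)_{j\in I}$ such that the vectors $x_j$ are linearly dense in $X$ and the functionals $x_j^*$ separate the points of $X$.
\item If some linearly dense set $L\subset X$ is $\K$-analytic (countably determined), then $X$ is weakly $\K$-analytic (Va\v{s}\'ak).
\end{enumerate}
\end{thm}

For (a) see \cite{Va} and \cite[Theorem~5.1]{HMVZ}. For (b) see \cite{Ta} and \cite[Chapters~4 and~7]{Fa}. It follows from the identity $X=\bigcap_{k\ge1}(\Span L+\frac1kB_{X^{**}})$, since both topological classes contain the $\sigma$-compact spaces and are stable under finite products, continuous images, countable unions and countable intersections.

In the index set of a skeleton, every countable set is dominated by an increasing sequence and so has an upper bound. In particular, every countable subset of $X$ lies in some $P_s[X]$. The next lemma is due to Kubi\'s \cite[Proposition~9 and Lemma~10]{Ku}.

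\begin{lemma}\label{l:bounded}
For every projectional skeleton $(P_s)_{s\in\Gamma}$ there is $C$ such that $\Gamma':=\{s\in\Gamma\colon\|P_s\|\le C\}$ is cofinal in $\Gamma$. If $(s_n)$ is an increasing sequence in $\Gamma'$ with supremum $s\in\Gamma$, then $P_{s_n}\to P_s$ pointwise, and hence $s\in\Gamma'$.
\end{lemma}

\begin{proof}
If no $C\in\omega$ works, choose $t_C$ such that $\|P_s\|>C$ for all $s\ge t_C$. An upper bound $s$ of all the $t_C$ would have $\|P_s\|=\infty$. For the second claim, the bounded sequence $(P_{s_n})$ converges pointwise to the identity on $\bigcup_nP_{s_n}[X]$, hence on $P_s[X]$. Thus $P_{s_n}x=P_{s_n}P_sx\to P_sx$ for all $x\in X$.
\end{proof}

\section{Projections associated to an admissible set}\label{sec:diag}

In this section $A\subset B_X$ is a fixed admissible set. For an operator or a functional $T$ on $X$ put $\supp T:=\{a\in A\colon Ta\ne0\}$. We note that
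\begin{equation}\label{eq:countable}
\text{$\supp T$ is countable whenever $T[X]$ is separable.}
\end{equation}
Indeed, if functionals $f_k$, $k\in\omega$, separate the points of $T[X]$, then $\supp T=\bigcup_k\supp(f_k\circ T)$.

An operator $P\colon X\to X$ is \emph{diagonal} if $Pa\in\{0,a\}$ for all $a\in A$. Operators that agree on $A$ are equal, so a diagonal operator is a projection and is determined by its support. We shall use three further properties.

\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} Diagonal projections $P,Q$ commute, and $PQ=P$ if and only if $\supp P\subset\supp Q$. The operator $P\vee Q:=P+Q-PQ$ is diagonal with support $\supp P\cup\supp Q$.
\item\label{D2} A net of diagonal projections with norms at most $C$ and increasing supports converges pointwise to a diagonal projection of norm at most $C$, whose support is the union of their supports.
\item\label{D3} Let $P,Q$ be diagonal with $\supp P\subset\supp Q$, and let $B\subset A$, $x^*\in X^*$, $c\ge0$. Then $\rho_B(P^*x^*,Q^*x^*)>c$ if and only if $B[x^*,c]$ meets $\supp Q\setminus\supp P$.
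\end{enumerate}
Property \ref{D1} is checked on the points of $A$. In \ref{D2} the net is bounded and eventually constant at each point of $A$. In \ref{D3} the operator $Q-P$ fixes the points of $\supp Q\setminus\supp P$ and vanishes on the rest of $A$.

The first lemma is the usual construction of projections in Plichko spaces (compare \cite{Ku}).

\begin{lemma}\label{l:exists}
There is a projectional skeleton on $X$ which is $(B,\varepsilon)$-shrinking in $x^*$ whenever $B\subset A$ and $B[x^*,\varepsilon\|x^*\|]$ is finite.
\end{lemma}

\begin{proof}
For $y\in X$ fix $f_y\in B_{X^*}$ with $f_y(y)=\|y\|$. Let $\Gamma$, ordered by inclusion, consist of the countable sets $M\subset A$ such that $\supp f_y\subset M$ for every rational linear combination $y$ of elements of $M$ (use $\mathbb Q+i\mathbb Q$ for complex scalars). Then $\Gamma$ is closed under unions of increasing sequences. Closing off in $\omega$ steps shows that each countable subset of $A$ lies in a member of $\Gamma$.

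For $M\in\Gamma$, $y$ as above and $z\in\Span(A\setminus M)$ we have $\|y\|=f_y(y+z)\le\|y+z\|$. By continuity, $\|y\|\le\|y+z\|$ for all $y\in\Span M$. So $y+z\mapsto y$ is well defined and extends to a diagonal projection $P_M$ with range $\closedSpan M$ and support $M\setminus\{0\}$. By this description and \ref{D1}, $(P_M)_{M\in\Gamma}$ is a projectional skeleton. If $(M_n)$ increases to $M$, then any finite set misses $M\setminus M_n$ for large $n$, so \ref{D3} gives the shrinkingness.
\end{proof}

Conversely, every skeleton contains many diagonal projections. The next lemma is all that we need in place of \cite[Section~3]{CCS}.

\begin{lemma}\label{l:diagonal}
For every projectional skeleton $(P_s)_{s\in\Gamma}$ on $X$ there is $C$ such that $\Delta:=\{s\in\Gamma\colon P_s\text{ is diagonal and }\|P_s\|\le C\}$ is cofinal in $\Gamma$.
\end{lemma}

\begin{proof}
Take $C$ and $\Gamma'$ from Lemma~\ref{l:bounded} and let $s_0\in\Gamma'$. By \eqref{eq:countable} we can choose $s_0\le s_1\le\dots$ in $\Gamma'$ with $\supp P_{s_n}\subset P_{s_{n+1}}[X]$. Then $s:=\sup_ns_n\in\Gamma'$ and $P_{s_n}\to P_s$ pointwise. If $a\in A$ and $P_sa\ne0$, then $a\in\supp P_{s_n}\subset P_s[X]$ for some $n$, so $P_sa=a$. Thus $s_0\le s\in\Delta$.
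\end{proof}

\section{Main results}\label{sec:main}

\subsection{From a shrinking skeleton to a shrinking SPRI}

Every ordinal $\alpha$ has a unique Cantor normal form $\alpha=\omega^{\xi_1}+\dots+\omega^{\xi_k}$ with $k\ge0$ and $\alpha\ge\xi_1\ge\dots\ge\xi_k$. Put $e(\alpha):=\{\xi_1,\dots,\xi_k\}$. In this subsection, powers of $\omega$ are ordinal powers.

\begin{lemma}\label{l:enum}
Let $\kappa$ be an uncountable cardinal and let $r_\xi$, $\xi<\kappa$, be elements of an up-directed set $\Delta$. There are $s_\alpha\in\Delta$, $\alpha<\kappa$, such that
\begin{enumerate}[label=(\alph*)]
\item each $r_\xi$ lies below some $s_\alpha$;
\item for every limit ordinal $\lambda\le\kappa$ there are $\gamma<\lambda$ and a set $J\subset(\gamma,\lambda)$, cofinal in $\lambda$, such that $\{s_\alpha\colon\gamma\le\alpha<\beta\}$ is up-directed for each $\beta\in J$, and hence also for $\beta=\lambda$.
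\end{enumerate}
\end{lemma}

\begin{proof}
For finite $F\subset\kappa$ choose, by recursion on $|F|$, an element $u(F)\in\Delta$ above $r_\xi$ for all $\xi\in F$ and above $u(G)$ for all $G\subsetneq F$. Put $s_\alpha:=u(e(\alpha))$. If $\xi<\kappa$, then $\omega^\xi<\kappa$ and $e(\omega^\xi)=\{\xi\}$, which gives (a).

For (b), split off the last term of the normal form of $\lambda$. Thus $\lambda=\gamma+\omega^\xi$, where $\xi>0$ and all exponents of $\gamma$ are at least $\xi$. For $\delta<\omega^\xi$ the normal forms of $\gamma$ and $\delta$ concatenate, so $e(\gamma+\delta)=e(\gamma)\cup e(\delta)$. The set
\[
J:=\{\gamma+\omega^\eta\cdot n\colon\eta<\xi,\ 2\le n<\omega\}\subset(\gamma,\lambda)
\]
is cofinal in $\lambda$. As $\delta$ runs through the ordinals below $\omega^\eta\cdot n$, where $n\ge2$, the set $e(\delta)$ runs through exactly the finite subsets of $[0,\eta]$. So for $\beta=\gamma+\omega^\eta\cdot n\in J$,
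\[
\{s_\alpha\colon\gamma\le\alpha<\beta\}=\{u(e(\gamma)\cup F)\colon F\subset[0,\eta]\text{ finite}\}.
\]
This set is up-directed because $u$ is monotone.
\end{proof}

\begin{prop}\label{p:transfer}
Let $A\subset B_X$ be admissible and let $\mathfrak s=(P_s)_{s\in\Gamma}$ be a projectional skeleton on $X$. Then $X$ has a SPRI consisting of diagonal projections which is $(B,\varepsilon)$-shrinking in $x^*$ whenever $\mathfrak s$ is, for all $B\subset A$, $\varepsilon\ge0$ and $x^*\in X^*$.
\end{prop}

\begin{proof}
If $X$ is separable, take $Q_0=0$ and $Q_\alpha=\Id$ for $\alpha>0$. Otherwise take $C$ and $\Delta$ from Lemma~\ref{l:diagonal}. Being cofinal, $\Delta$ is up-directed and contains elements $r_\xi$, $\xi<\kappa$, with $\bigcup_\xi P_{r_\xi}[X]$ dense in $X$. Let $(s_\alpha)_{\alpha<\kappa}$ be given by Lemma~\ref{l:enum} and put
\[
S_\beta:=\bigcup_{\alpha<\beta}\supp P_{s_\alpha},\qquad\beta\le\kappa.
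\]

\smallskip
\noindent\emph{Construction.} We show by induction on $\beta\le\kappa$ that $S_\beta$ is the support of a diagonal projection $Q_\beta$ and that
\begin{equation}\label{eq:span}
Q_\beta x\in\closedSpan\{(Q_{\alpha+1}-Q_\alpha)x\colon\alpha<\beta\},\qquad x\in X.
\end{equation}
For the initial and successor steps take $Q_0:=0$ and $Q_{\beta+1}:=Q_\beta\vee P_{s_\beta}$. Let $\lambda$ be a limit ordinal, with $\gamma$ and $J$ as in Lemma~\ref{l:enum}. For $\beta\in J$, \ref{D2} gives a diagonal projection $R_\beta$ with $\|R_\beta\|\le C$ and support $\bigcup_{\gamma\le\alpha<\beta}\supp P_{s_\alpha}$. Comparing supports, we get $Q_\beta=Q_\gamma\vee R_\beta$, so
\[
\|Q_\beta\|\le\|Q_\gamma\|+C+C\|Q_\gamma\|,\qquad\beta\in J.
\]
By \ref{D2} again, $(Q_\beta)_{\beta\in J}$ converges pointwise to a diagonal projection $Q_\lambda$ with support $S_\lambda$, and \eqref{eq:span} passes to the limit.

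By \ref{D1}, $Q_\alpha Q_\beta=Q_\beta Q_\alpha=Q_\alpha$ for $\alpha\le\beta$. Likewise $Q_\kappa P_{s_\alpha}=P_{s_\alpha}$ for all $\alpha$, so $Q_\kappa=\Id$ by Lemma~\ref{l:enum}(a) and density. The operator $Q_{\alpha+1}-Q_\alpha=P_{s_\alpha}(\Id-Q_\alpha)$ has separable range, and \eqref{eq:span} for $\beta=\kappa$ is \eqref{eq:spri}. Hence $(Q_\alpha)_{\alpha\le\kappa}$ is a SPRI.

\smallskip
\noindent\emph{Shrinkingness.} Suppose that this SPRI is not $(B,\varepsilon)$-shrinking in $x^*$. By \ref{D3} there are $c>\varepsilon\|x^*\|$ and an increasing sequence $(\alpha_n)$ with supremum $\lambda\le\kappa$ such that $B[x^*,c]$ meets $S_\lambda\setminus S_{\alpha_n}$ for infinitely many $n$, and so for all $n$. Then $\lambda$ is a limit ordinal, and $B[x^*,c]$ meets $S_\lambda\setminus S_\alpha$ for every $\alpha<\lambda$. Take $\gamma<\lambda$ such that $T:=\{s_\alpha\colon\gamma\le\alpha<\lambda\}$ is up-directed.

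Given $t=s_\alpha$ with $\gamma\le\alpha<\lambda$, pick $a\in B[x^*,c]$ in $S_\lambda\setminus S_{\alpha+1}$. Then $P_ta=0$, while $P_{s_\beta}a=a$ for some $\beta\in(\alpha,\lambda)$. Any $t'\in T$ above $t$ and $s_\beta$ satisfies $P_{t'}a=a$. Repeating this step, we get $t_0\le t_1\le\dots$ in $T$ and $a_n\in B[x^*,c]$ with $P_{t_n}a_n=0$ and $P_{t_{n+1}}a_n=a_n$. For $s:=\sup_nt_n\in\Gamma$ we have $P_sa_n=a_n$, so
\[
\rho_B(P_{t_n}^*x^*,P_s^*x^*)\ge|x^*(a_n)|>c,\qquad n\in\omega.
\]
Thus $\mathfrak s$ is not $(B,\varepsilon)$-shrinking in $x^*$.
\end{proof}

\subsection{Weakly $\K$-analytic spaces}

Two lemmas connect shrinkingness with compact subsets of the bidual, one in each direction. They serve for both theorems.

\begin{lemma}\label{l:finite}
Let $(x_j,x_j^*)_{j\in I}$ be a Markushevich basis of $X$ and $A:=\{x_j\colon j\in I\}\cup\{0\}$. Let $K_1\supset K_2\supset\dots$ be weak$^*$ compact subsets of $X^{**}$ with $\bigcap_iK_i\subset X$. Then for all $x^*\in X^*$ and $c>0$, some set $(A\cap K_i)[x^*,c]$ is finite.
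\end{lemma}

\begin{proof}
Otherwise choose pairwise distinct points $a_i\in(A\cap K_i)[x^*,c]$. A weak$^*$ cluster point $x$ of $(a_i)$ lies in $\bigcap_iK_i\subset X$ and satisfies $|x^*(x)|\ge c$. But each $x_j^*$ is nonzero on at most one $a_i$, so it vanishes at $x$. Hence $x=0$, a contradiction.
\end{proof}

\begin{lemma}\label{l:blocks}
Let $A\subset B_X$ be admissible and let $(Q_\alpha)_{\alpha\le\kappa}$ be a SPRI consisting of diagonal projections. Then $A=\bigcup_{m\in\omega}V_m$, where the sets $V_m$ have the following property. For each $y\in X^{**}\setminus(A\cup\{0\})$ there are $x^*\in X^*$ and $\varepsilon>0$ such that
\[
y\notin\overline{B\cap V_m}^{\,w^*}
\]
whenever $m\in\omega$, $B\subset A$ and the SPRI is $(B,\varepsilon)$-shrinking in $x^*$.
\end{lemma}

\begin{proof}
The blocks $D_\alpha:=\supp(Q_{\alpha+1}-Q_\alpha)=\supp Q_{\alpha+1}\setminus\supp Q_\alpha$, $\alpha<\kappa$, are pairwise disjoint. They are countable by \eqref{eq:countable} and cover $A\setminus\{0\}$ by \eqref{eq:spri}. So we can write $A=\bigcup_mV_m$, where each $V_m$ has at most one point in each block.

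Given $y$, choose $x^*$ with $|y(x^*)|>1$ and $\varepsilon>0$ with $\varepsilon\|x^*\|<1$. Let $m$ and $B$ be as in the statement and put $F:=V_m\cap B[x^*,1]$. If $F$ were infinite, it would meet blocks $D_{\alpha_n}$ with $\alpha_0<\alpha_1<\dots$. For $\lambda:=\sup_n\alpha_n$, \ref{D3} would give $\rho_B(Q_{\alpha_n}^*x^*,Q_\lambda^*x^*)>1$ for all $n$, contrary to shrinkingness. So $F$ is finite. Hence $F\cup\{z\in X^{**}\colon|z(x^*)|\le1\}$ is weak$^*$ closed, and it contains $B\cap V_m$ but not $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
(i)$\Rightarrow$(ii) By Theorem~\ref{t:classical}(a), $X$ has a Markushevich basis $(x_j,x_j^*)_{j\in I}$, which we scale so that $\|x_j\|=1$. Put $A:=\{x_j\colon j\in I\}\cup\{0\}$. Write $X=\bigcup_\sigma\bigcap_{i\ge1}K_{\sigma|i}$ with weak$^*$ compact sets $K_t$. Replacing $K_t$, $t\neq\emptyset$, by $\{0\}\cup\bigcap_{1\le i\le|t|}K_{t|i}$, we may assume that these sets contain $0$ and decrease along each $\sigma$. Put $A_\emptyset:=A$ and $A_t:=A\cap K_t$ for $t\ne\emptyset$. These sets are non-empty and $A=\bigcup_\sigma\bigcap_{i\ge1}A_{\sigma|i}$.

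Let $x^*\in X^*$ and $c>0$. By Lemma~\ref{l:finite},
\begin{equation}\label{eq:fgmz}
\text{for each $\sigma\in\omega^\omega$ there is $i\ge1$ such that $A_{\sigma|i}[x^*,c]$ is finite.}
\end{equation}
Thus $A[x^*,c]$ is the union of those sets $A_t[x^*,c]$ which are finite, so it is countable. It follows that $A$ is admissible. The skeleton from Lemma~\ref{l:exists} satisfies (ii) by \eqref{eq:fgmz} with $c=\varepsilon\|x^*\|$, the case $x^*=0$ being trivial.

\smallskip
(ii)$\Rightarrow$(iii) Keep the scheme and apply Proposition~\ref{p:transfer} to $A=A_\emptyset$.

\smallskip
(iii)$\Rightarrow$(i) Apply Lemma~\ref{l:blocks} to $A=A_\emptyset$ and put
\[
L:=\bigcup_{m\in\omega}\ \bigcup_{\sigma\in\omega^\omega}\ \bigcap_{i\ge1}\overline{A_{\sigma|i}\cap V_m}^{\,w^*}.
\]
This set contains $A$, and it is $\K$-analytic as a countable union of $\K$-analytic sets. Let $y\in X^{**}\setminus(A\cup\{0\})$, with $x^*$ and $\varepsilon$ as in Lemma~\ref{l:blocks}. For each $\sigma$ the SPRI is $(A_{\sigma|i},\varepsilon)$-shrinking in $x^*$ for some $i$, and we may take $i\ge1$ because $A_{\sigma|1}\subset A_\emptyset$. Hence $y\notin L$. So $L\subset A\cup\{0\}\subset X$, and Theorem~\ref{t:classical}(b) applies.
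\end{proof}

\subsection{Va\v{s}\'ak spaces}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
(i)$\Rightarrow$(ii) Define $A$ from a normalized Markushevich basis as before. Let weak$^*$ compact sets $K_n$, $n\in\omega$, witness that $X$ is Va\v{s}\'ak. We may assume that they all contain $0$, that one of them is $B_{X^{**}}$, and that the family is closed under finite intersections. Put $A_n:=A\cap K_n$.

Let $x^*\in X^*$ and $c>0$. For $a\in A$, the intersection of all the $K_n$ containing $a$ lies in $X$. Applying Lemma~\ref{l:finite} to the successive finite intersections of these sets, we find $n$ such that $a\in A_n$ and $A_n[x^*,c]$ is finite. So $A$ is covered by those $A_n$ for which $A_n[x^*,c]$ is finite. Hence $A[x^*,c]$ is countable and $A$ is admissible. Taking $c=\varepsilon\|x^*\|$ for $x^*\neq0$, we see that the skeleton from Lemma~\ref{l:exists} satisfies (ii).

\smallskip
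(ii)$\Rightarrow$(iii) Keep the sets $A_n$ and apply Proposition~\ref{p:transfer}.

\smallskip
(iii)$\Rightarrow$(i) Take the sets $V_m$ from Lemma~\ref{l:blocks}. Let $a\in A$ and $y\in X^{**}\setminus(A\cup\{0\})$, with $x^*$ and $\varepsilon$ as in that lemma. There are $m,n$ such that $a\in A_n\cap V_m$ and the SPRI is $(A_n,\varepsilon)$-shrinking in $x^*$. Then $\overline{A_n\cap V_m}^{\,w^*}$ contains $a$ and misses $y$. These closures, together with $\{0\}$, show that $A\cup\{0\}$ is countably determined, and Theorem~\ref{t:classical}(b) applies.
\end{proof}

\section{Common subskeletons and remarks}\label{sec:remarks}

We first explain the terms in Theorem~\ref{thm:C}. A skeleton $(P_s)_{s\in\Gamma}$ \emph{induces} the set $\bigcup_sP_s^*[X^*]$. A subset of $\Gamma$ is \emph{$\sigma$-closed} if it contains the suprema of its increasing sequences. A \emph{subskeleton} is a restriction to a $\sigma$-closed set which is again a skeleton on $X$. Two skeletons are \emph{isomorphic} if an order isomorphism of their index sets matches their projections. A skeleton is \emph{simple} if it is indexed by the ranges of its projections, ordered by inclusion.

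As in \cite{CCS}, we index the projections by countable subsets of $\kappa$ and recover each subset from the corresponding range. A $1$-separated set suffices for this, in place of Toru\'nczyk's theorem.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $\mathfrak s_n=(P^n_s)_{s\in\Gamma_n}$ and take $\Gamma_n'$ from Lemma~\ref{l:bounded}. Write $P\preceq Q$ if $PQ=QP=P$. Given $m,n$ and $s\in\Gamma_n$, we have $P^n_s\preceq P^m_t$ for all sufficiently large $t\in\Gamma_m$. Indeed, let $f_k\in X^*$, $k\in\omega$, separate the points of $P^n_s[X]$. For large $t$, the projection $P^m_t$ fixes $P^n_s[X]$ pointwise, and its adjoint fixes all the functionals $f_k\circ P^n_s$, since they lie in the common induced set.

Order $\Pi:=\prod_n\Gamma_n'$ coordinatewise. Let $\Sigma$ consist of those $s\in\Pi$ for which $P_s:=P^n_{s(n)}$ does not depend on $n$. By Lemma~\ref{l:bounded}, $\Sigma$ is $\sigma$-closed. It is also cofinal. Indeed, starting from any $s_0\in\Pi$, choose $s_0\le s_1\le\dots$ in $\Pi$ with $P^n_{s_k(n)}\preceq P^m_{s_{k+1}(m)}$ for all $k,m,n$. By Lemma~\ref{l:bounded} the supremum $s$ satisfies $P^n_{s(n)}\preceq P^m_{s(m)}$ for all $m,n$, so $s\in\Sigma$. Thus $(P_s)_{s\in\Sigma}$ is a skeleton.

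If $X$ is separable, a single $s\in\Sigma$ with $P_s=\Id$ gives the result. Otherwise take a dense set $\{d_\xi\colon\xi<\kappa\}$, and choose vectors $z_\xi$, $\xi<\kappa$, each at distance at least $1$ from the span of its predecessors. As in Lemma~\ref{l:enum}, there is a monotone map $u$ from the finite subsets of $\kappa$ to $\Sigma$ with $d_\xi,z_\xi\in P_{u(F)}[X]$ for $\xi\in F$. For countable $M\subset\kappa$ put
\begin{gather*}
u(M):=\sup\{u(F)\colon F\subset M\text{ finite}\}\in\Sigma,\qquad X_M:=P_{u(M)}[X],\\
M^+:=\{\xi<\kappa\colon\dist(z_\xi,X_M)<\tfrac12\}.
\end{gather*}
Then $M\subset M^+$, and $M^+$ is countable because $X_M$ is separable. The maps $M\mapsto u(M)$ and $M\mapsto M^+$ are monotone and preserve suprema of increasing sequences. Hence $\M:=\{M\colon M^+=M\}$ is cofinal and $\sigma$-closed among the countable subsets of $\kappa$, and $(P_{u(M)})_{M\in\M}$ is a skeleton. For $M,N\in\M$ and every $n$,
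\[
M\subset N\ \Rightarrow\ u(M)(n)\le u(N)(n)\ \Rightarrow\ X_M\subset X_N\ \Rightarrow\ M=M^+\subset N^+=N.
\]
So this skeleton becomes simple when indexed by the spaces $X_M$, and $X_M\mapsto u(M)(n)$ is an isomorphism onto a subskeleton of $\mathfrak s_n$.
\end{proof}

\begin{remark}
Proposition~\ref{p:transfer} allows any $B\subset A$ and any $\varepsilon\ge0$. It therefore also gives the passage from skeletons to SPRI in the characterizations of WCG spaces and their subspaces in \cite[Subsection~4.4]{CCS}. The auxiliary theorem of \cite[Subsection~4.1]{CCS} is stated more generally, for bounded sets that countably support the induced set and need not be linearly dense. None of the characterizations uses that generality, and we do not reprove it.
\end{remark}

\end{document}
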